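\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{natbib}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ladder}{\textsc{Ladder}\xspace}
\newcommand{\trans}{\textsc{Transition}\xspace}
\newcommand{\walk}{\textsc{Ladder-Walk}\xspace}

\title{Consistent Submodular Maximization:\\ The Deterministic Threshold Is Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study monotone submodular maximization under a cardinality constraint when elements arrive one at a time and only a constant number of them may enter the solution after each arrival. The best approximation factor of a deterministic algorithm was known to lie between $2$ and $2.619$. We show that it is $2$. For every $\e>0$, we give a deterministic polynomial-time $(2+\e)$-approximation that makes $(1/\e)^{O(\log 1/\e)}$ changes per arrival. We also show that the factor $2$ itself cannot be attained: with $C$ changes per arrival, every deterministic algorithm loses a factor $2+\Omega(C^{-5})$, even on coverage functions.
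\end{abstract}

\section{Introduction}

Selecting a few representative items from a large collection is often modeled as maximizing a monotone submodular function $f$ over the sets of at most $k$ elements. When the collection grows over time, one would like the selection to remain good without being rebuilt after every arrival. The greedy algorithm \citep{NWF78} gives an $e/(e-1)$-approximation, but one new element can change its whole output.

\citet{DFLNZ24} formalized this requirement as follows. An adversary inserts elements $e_1,\dots,e_n$. Let $V_t=\{e_1,\dots,e_t\}$, and let $\OPT_t$ be a most valuable subset of $V_t$ of size at most $k$. After insertion $t$, the algorithm outputs a set $S_t\subseteq V_t$ with $|S_t|\le k$. It is an \emph{$\alpha$-approximation} if $\alpha f(S_t)\ge f(\OPT_t)$ for all $t$, and it is \emph{$C$-consistent} if $|S_t\setminus S_{t-1}|\le C$ for all $t$. It is \emph{consistent} if $C$ depends on neither $k$ nor $n$. Improving on the $4$-approximation of \citet{CK15}, they gave a $1$-consistent $(3.147+O(1/k))$-approximation and an $\tilde O(1/\e)$-consistent $(2.619+\e)$-approximation, both deterministic. They also proved that no consistent deterministic algorithm has a factor below $2$.

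The randomized problem has since been settled. Against an oblivious adversary, and in expectation at each fixed time, the optimal factor is $3/2$ with unlimited computation \citep{DFLNSZ25} and $1/(2-\sqrt2)\approx1.707$ with polynomially many queries \citep{FZT26}. A randomized $(2+\e)$-approximation is known even with deletions \citep{DFLNSZ26}. For general submodular functions, the insertion-only algorithms replace one solution by the next during a short random window, in which they give no guarantee. A deterministic algorithm cannot do this.

Another line of work lets the algorithm see future arrivals. The optimal deterministic factor is then $4/3$ with unlimited computation \citep{BDFLNSZ26} and $e/(e-1)$ with polynomially many queries \citep{Agg26}. In the original model, however, the deterministic bounds have not moved. \citet{BDFLNSZ26} list the gap between $2$ and $2.619$ as open, even for algorithms with unlimited computation.

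\paragraph{Our Contribution.} We close this gap.
\begin{itemize}
\item We give a deterministic polynomial-time $(2+\e)$-approximation that is $(1/\e)^{O(\log 1/\e)}$-consistent (Theorem~\ref{thm:main}).
\item We prove that no deterministic $C$-consistent algorithm is a $(2+cC^{-5})$-approximation, where $c>0$ is an absolute constant. This holds for weighted coverage functions and with unlimited computation (Theorem~\ref{thm:lower}).
\end{itemize}
Thus the infimum of the factors achieved by consistent deterministic algorithms is exactly $2$, and it is not attained. The threshold is the same with or without a polynomial bound on the running time. It is also the same for coverage functions as for general monotone submodular functions, which answers a question of \citet{DFLNSZ25}. We do not determine the optimal dependence of the consistency on $\e$: our upper bound is quasi-polynomial in $1/\e$, while our lower bound is polynomial.

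\paragraph{Our Techniques.}
Call the \emph{residual} of a set the largest value that $k$ of the elements seen so far can add to it. If the residual of a set is at most its value, then the set, together with whatever arrives next, is a $2$-approximation. This is the addition robustness of \citet{DFLNSZ25}, and greedy solutions have it. Following their checkpoint scheme, we recompute a greedy solution every $\Theta(\e k)$ insertions and reserve a few slots for recent arrivals. It remains to move from one greedy solution to the next in $O_\e(k)$ steps, so that \emph{every} set on the way has residual at most roughly its value.

Mixing the two solutions does not work. Suppose that they are the rows and the columns of a $k\times k$ grid, and that many further disjoint sets of size $k$ are available. Half of the rows and half of the columns have value $\frac34k^2$ and residual $k^2$. A good path must therefore use elements that belong to neither endpoint.

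Our path shortens the old greedy list to nothing and then grows the new one. The slots not used by the current greedy prefix are filled from an auxiliary list, maintained by a routine that we call \ladder. Its guarantee is that, for every $r$, the first $r$ entries add at least an $r/k$ fraction of the residual that they leave, up to a small error. A greedy prefix has the same property, and the two guarantees add up.

A greedy continuation would have this property too, but it is unstable. \ladder instead divides its list into levels, each of which runs a local search against its own threshold. Later levels are always repaired first, so no level is ever more than one disturbance away from a repaired state. Each level multiplies the number of moves by a polynomial in $1/\e$, so there must be few levels. We achieve this by letting the thresholds depend on the lengths of the earlier levels. Each level either lengthens the list substantially or lowers the threshold, and lowering the threshold creates slack that allows coarser levels afterwards. The product of length and slack grows geometrically, so $O(\log 1/\e)$ levels suffice.

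Threshold rules and leveled solutions are standard in streaming and dynamic submodular maximization \citep{BMKK14,LMNTZ20}, and \citet{FZT26} use the value and residual of greedy prefixes as certificates. Paths between two solutions were studied by \citet{OM22}, \citet{BDFLNSZ26} and \citet{Agg26}. The last is closest to ours, as it also removes an ordered solution from its end while inserting other elements. Those paths preserve value for objectives known in advance. Ours must control the residual, because the next arrival is unknown.

\section{Preliminaries}

The function $f$ is monotone and submodular, and $f(\emptyset)=0$. We write $f(X\mid Y)=f(X\cup Y)-f(Y)$ and $X+x=X\cup\{x\}$. The algorithm may query $f$ on any set of elements that have arrived. Queries and arithmetic operations have unit cost.

A \emph{list} $L$ is a finite sequence of elements, possibly with repetitions. Its length is $|L|$, and $L[r]$ consists of its first $r$ entries (all of them if $r>|L|$). In a union or as an argument of $f$, a list stands for the set of its entries.

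Given a nonempty ground set $U$, the \emph{residual} of $X\subseteq U$ is
\[
h(X)=\max\{f(O\mid X): O\subseteq U,\ |O|\le k\}.
\]

\begin{lemma}\label{lem:residual}
The residual has the following properties.
\begin{enumerate}
\item[(i)] It is nonnegative and nonincreasing in $X$, and $h(X)\le k\max_{e\in U}f(e\mid X)$.
\item[(ii)] $h(X)\le h(X+x)+f(x\mid X)$ for every $x\in U$.
\item[(iii)] For every set $R$ and every $O\subseteq U\cup R$ with $|O|\le k$, we have $f(O)\le f(X\cup R)+h(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from monotonicity and submodularity. For (ii), note that $f(O\mid X)\le f(O+x\mid X)=f(x\mid X)+f(O\mid X+x)$. For (iii), $f(O)\le f(X\cup R)+f(O\setminus R\mid X\cup R)$, and the last term is at most $f(O\setminus R\mid X)\le h(X)$.
\end{proof}

The \emph{greedy list} $G$ on $U$ with budget $\kappa$ is built by repeatedly appending an unused element of largest marginal value, until $\kappa$ elements are chosen or $U$ is exhausted. Ties are broken by arrival order. It satisfies
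\begin{equation}\label{eq:greedy}
r\cdot f(e\mid G[r])\le f(G[r])\qquad\text{for all $e\in U$ and $0\le r\le\kappa$.}
\end{equation}
Indeed, either $e\in G[r]$, or each of the first $r$ entries was preferred to $e$ when it was chosen.

\section{Impossibility Result}

We first show that the consistency must grow as the approximation factor approaches $2$. The instance places sets along a line, in such a way that a good solution is concentrated around one point and can only move slowly. We then insert better sets at the far end. Claim~\ref{cl:threat} uses the idea behind the lower bound of \citet{DFLNZ24}, which is to insert the union of the current solution.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that, for every integer $C\ge1$, no deterministic $C$-consistent algorithm is a $(2+cC^{-5})$-approximation, even on weighted coverage functions.
\end{theorem}
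\begin{proof}
Set
\[
N=64C,\qquad \lambda=\frac1{4N^5},\qquad \gamma=\frac{\lambda N^2}{16},\qquad \e=\frac{\lambda}{5000},
\]
and let $k\ge 8C/\e$ be a multiple of $2C$. Suppose that some deterministic $C$-consistent algorithm is a $(2+\e)$-approximation. We may assume that $|S_t|=\min\{t,k\}$: filling free slots at the start, and keeping discarded elements until their slots are needed, harms neither value nor consistency.

The elements come in \emph{types}, with $2k$ elements of each type. For each position $p\in\{0,\dots,N\}$ there is a \emph{plain} type of weight $1$. At each of the positions $0$ and $N$ there is a \emph{bait} type of weight $1+\gamma$. Finally, there is a \emph{neutral} type of weight $1+\gamma/2$, which has no position.

Any two elements $a,b$ with positions $p_a,p_b$ share an item of weight $\frac\lambda k(p_a-p_b)^4$, which no other element covers. Each element $a$ also covers a private item that brings its total to its weight $w_a$. This is possible because its shared items weigh at most $2(N+3)\lambda N^4\le1$. The resulting coverage function is
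\[
f(S)=\sum_{a\in S}w_a-\frac\lambda k\sum_{\{a,b\}\subseteq S}(p_a-p_b)^4,
\]
where the second sum ranges over pairs of elements that have positions.

The stream has three phases. In the first, which ends at time $t_1$, all plain elements arrive. By symmetry, assume that the mean position of $S_{t_1}$ is at most $N/2$. In the second phase the baits at position $N$ arrive, and in the third the neutral elements arrive.

\begin{claim}\label{cl:threat}
Let $t\ge t_1$, and let $e\notin S_t$ be of a type whose elements have all arrived. Then $f(e\mid S_t)\le f(S_t)/k+3\e$.
\end{claim}
\begin{proof}
Consider the stream in which the next arrival is instead the union of the sets in $S_t$. Together with $k-1$ elements of the type of $e$ outside $S_t$, it has value $f(S_t)+(k-1)f(e\mid S_t)$. All weights are at most $2$, so the algorithm reaches at most $f(S_t)+2C$. Using the approximation guarantee and $f(S_t)\le2k$, we get
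\[
(k-1)f(e\mid S_t)\le f(S_t)+2\e k+6C.
\]
The claim follows from $f(e\mid S_t)\le2$ and $6C+2\le\e k$.
\end{proof}

For $t_1\le t\le t_1+2k$, let $\mu_t$ and $\sigma_t^2$ be the mean and the variance of the positions in $S_t$.

\begin{claim}\label{cl:variance}
If $\mu_t\le 3N/4$, then $\sigma_t\le1$.
\end{claim}
\begin{proof}
We drop the index $t$. Let $Z,Z'$ be the positions of two independent uniform elements of $S$, let $m_4=\E(Z-\mu)^4$, and let $b$ be the fraction of baits in $S$. Since $b(N/4)^2\le\sigma^2$, we have $\gamma b\le\lambda\sigma^2$. Hence
\[
f(S)/k=1+\gamma b-\tfrac\lambda2\,\E(Z-Z')^4\le1+\lambda\sigma^2-\lambda(m_4+3\sigma^4).
\]
A plain element outside $S$ at position $p$ has marginal value $1-\lambda\E(Z-p)^4$. Choose $p\in\{\lfloor\mu\rfloor,\lceil\mu\rceil\}$ at random, independently of $Z$, with mean $\mu$. Then $\E(p-\mu)^4\le\E(p-\mu)^2\le\frac14$, so $\E(Z-p)^4\le m_4+\frac32\sigma^2+\frac14$. Claim~\ref{cl:threat} now gives
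\[
3\sigma^4\le\tfrac52\sigma^2+\tfrac14+3\e/\lambda\le\tfrac52\sigma^2+\tfrac12,
\]
which implies $\sigma^2\le1$.
\end{proof}

\begin{claim}\label{cl:slow}
Throughout the second phase, $\mu_t\le3N/4$.
\end{claim}
\begin{proof}
Suppose that $t$ is the first time at which this fails. Split $[t_1,t-1]$ into at most $4C$ intervals of at most $k/(2C)$ insertions each. The solutions at the two ends of an interval share at least $k/2$ elements. By Claim~\ref{cl:variance} and the Cauchy--Schwarz inequality, the mean position of the shared elements is within $\sqrt2$ of the mean of either solution. So the mean moves by less than $3$ in each interval. In the last step it moves by at most $CN/k\le1$. Thus $\mu_t\le N/2+12C+1<3N/4$, a contradiction.
\end{proof}

We now turn to the third phase. Let $D_t=\frac\lambda k\sum_a(N-p_a)^4$, where $a$ ranges over the plain elements of $S_t$. A bait outside $S_t$ has marginal value $1+\gamma-D_t$. At the end of the second phase, Claim~\ref{cl:slow} and Jensen's inequality give $D_t\ge\lambda(N/4)^4\ge\gamma/2$.

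Consider any time with $D_t\ge\gamma/2$, and let $y,b,z$ be the fractions of plain, bait and neutral elements in $S_t$. Then $y\ge D_t/(\lambda N^4)\ge1/(32N^2)$, and so
\begin{equation}\label{eq:trap}
\frac{f(S_t)}k\le1+b(\gamma-D_t)+\frac{z\gamma}2\le1+\frac{(1-y)\gamma}2\le1+\frac\gamma2-\frac\lambda{1024}.
\end{equation}
If $D_t\ge\gamma/2$ throughout the third phase, let $t$ be its last time. A neutral element outside $S_t$ then has marginal value $1+\gamma/2$. Otherwise, let $t$ be the time just before $D_t$ first drops below $\gamma/2$. One step changes $D_t$ by at most $C\lambda N^4/k\le\e$, so a bait outside $S_t$ has marginal value at least $1+\gamma/2-\e$. In both cases, \eqref{eq:trap} and Claim~\ref{cl:threat} give $\lambda/1024\le4\e$, contradicting the choice of $\e$.
\end{proof}

\section{\ladder}\label{sec:ladder}

In this section we present the routine that maintains the auxiliary list. Its input is a nonempty ground set $U$, a precision $\delta\in(0,1)$, and a sequence of \emph{bases} $A_0,\dots,A_N\subseteq U$. We assume that consecutive bases differ in at most one element, and that
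\begin{equation}\label{eq:unit}
f(e\mid A_i)\le1\qquad\text{for all $e\in U$ and all $i$.}
\end{equation}
Let $\rho=9/8$, and let $m$ be the least integer with $\rho^m>8/\delta^2$. Thus $m\ge18$. Set
\[
s_0=\lceil\delta k\rceil,\qquad K=5^m,\qquad M=3^ms_0.
\]
Throughout the section we assume that $\delta k\ge3mK$. Note that $2\le s_0\le k\le\rho^ms_0\le M$.

The state of \ladder consists of the current base $A$ and of $m$ lists $L_1,\dots,L_m$, called \emph{levels}. Their concatenation is denoted by $P$. The \emph{gain} of an entry of $P$ is its marginal value with respect to $A$ and the entries that precede it in $P$. By \eqref{eq:unit}, gains lie in $[0,1]$. Starting from $X_0=A$ and $\theta_0=1$, the current state determines, for $j=1,\dots,m$,
\begin{align*}
X_j&=X_{j-1}\cup L_j, & s_j&=s_{j-1}+|L_j|,\\
\Delta_j&=\frac{\rho^{j-1}}8\Bigl(\frac{s_0}{s_{j-1}}\Bigr)^2, & \theta_j&=\theta_{j-1}-\Delta_j\Bigl(1-\frac{|L_j|}{s_{j-1}}\Bigr),\\
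a_j&=\theta_{j-1}-\Delta_j, & d_j&=\theta_{j-1}-2\Delta_j.
\end{align*}
Level $j$ has capacity $s_{j-1}$, admission threshold $a_j$ and deletion threshold $d_j$. These depend only on the lengths of the earlier levels, and the thresholds may be negative. The number $k\theta_j$ will serve as an approximate upper bound on $h(X_j)$.

There are three kinds of \emph{moves} at level $j$.
\begin{itemize}
\item \emph{Trim.} If $|L_j|>s_{j-1}$, remove the last entry of $L_j$.
\item \emph{Append.} If $|L_j|<s_{j-1}$ and some $e\in U$ has $f(e\mid X_j)>a_j$, append $e$ to $L_j$. Repetitions are allowed.
\item \emph{Delete.} If neither move above applies and some entry of $L_j$ has gain less than $d_j$, remove that entry.
\end{itemize}
A level is \emph{closed} if it admits no trim and no append. A closed level is therefore either \emph{full}, meaning that $|L_j|=s_{j-1}$, or \emph{saturated}, meaning that $f(e\mid X_j)\le a_j$ for all $e\in U$. A level is \emph{settled} if it admits no move at all. Passing to the next base counts as a move at level $0$.

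\begin{algorithm}[t]
\caption{\ladder}
\begin{algorithmic}[1]
\STATE \textbf{Input:} Ground set $U$, precision $\delta$, bases $A_0,\dots,A_N$
\STATE $A\gets A_0$, and all levels are empty
\STATE \textbf{Initialization:} for $j=1,\dots,m$ in this order, append to $L_j$ until it is closed
\WHILE{some level is not settled or some base is still unused}
\IF{some level is not settled}
\STATE make one move at the unsettled level of largest index
\ELSE
\STATE replace $A$ with the next base
\ENDIF
\ENDWHILE
\end{algorithmic}
\end{algorithm}

After the initialization all levels are settled, since every entry of $L_j$ has gain above $a_j>d_j$. We count only the moves made after this point, and ``always'' means after the initialization and after each such move. We will repeatedly use two facts. A move at a level $i>j$ has no effect on level $j$. A move at a level $i<j$, which we call a \emph{disturbance} of level $j$, is made only when level $j$ is settled.

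We start by bounding the effect of a disturbance on the thresholds.

\begin{lemma}\label{lem:param}
We always have $|L_j|\le s_{j-1}+1$, $s_j\le M$, and $9^{-m}\le\Delta_j\le\rho^{j-1}/8$. A disturbance of level $j$ changes each of $a_j$ and $d_j$ by at most $(K-1)/M$.
\end{lemma}
\begin{proof}
A disturbance finds $|L_j|\le s_{j-1}$ and changes $s_{j-1}$ by at most one, and an append never exceeds the capacity. This proves the first bound. It follows that $s_j\le\frac52s_{j-1}$, which gives the bounds on $s_j$ and $\Delta_j$.

For a level $l$, write $u=s_{l-1}$ and $v=s_l$. Then
\[
\theta_{l-1}-\theta_l=\frac{\rho^{l-1}s_0^2}8\Bigl(\frac2{u^2}-\frac v{u^3}\Bigr).
\]
The pair $(u,v)$ always lies in the convex region $s_0\le u\le v\le\frac52u$. There, the partial derivatives of the term in parentheses are at most $4/s_0^3$ and $1/s_0^3$ in absolute value. A move changes $u$ and $v$ by at most one each, so it changes $\theta_{l-1}-\theta_l$ by at most $5\rho^{l-1}/(8s_0)$. Similarly, it changes $2\Delta_j$ by at most $4\rho^{j-1}/(8s_0)$. Hence $a_j$ and $d_j$ change by at most
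\[
\frac5{8s_0}\sum_{l=1}^m\rho^{l-1}\le\frac{5\rho^m}{s_0}=\frac{5(3\rho)^m}M\le\frac{K-1}M.\qedhere
\]
\end{proof}

The next two lemmas show that a level behaves almost like a settled one even while it is being repaired.

\begin{lemma}\label{lem:saturated}
We always have $h(X_j)\le k\theta_j+jK$ for $j=0,\dots,m$.
\end{lemma}
\begin{proof}
Fix a state and use induction on $j$. The case $j=0$ follows from \eqref{eq:unit}. For $j\ge1$, consider the last state, possibly the current one, in which level $j$ was closed. If it is not the current one, then the move that followed it was a disturbance or a deletion at level $j$. Call it the opening move. Disturbances and deletions require a closed level, and a trim closes the level. So all subsequent moves that affect level $j$ have been appends at level $j$.

Suppose first that the level was full. Then $|L_j|\ge s_{j-1}-1$ now, and so
\[
k(\theta_{j-1}-\theta_j)\le k\Delta_j/s_{j-1}\le\rho^{2m}\le K.
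\]
Since $h(X_j)\le h(X_{j-1})$, the claim follows from the induction hypothesis.

Suppose instead that the level was saturated, so that $h(X_j)\le ka_j$ held at that time. The opening move removes at most one element from $X_j$. By Lemma~\ref{lem:residual}(ii) and \eqref{eq:unit}, it increases $h(X_j)$ by at most $1$. By Lemma~\ref{lem:param}, it decreases $ka_j$ by at most $K-1$. Appends do not change $a_j$ and do not increase $h(X_j)$. Thus $h(X_j)\le ka_j+K\le k\theta_j+K$ now.
\end{proof}

\begin{lemma}\label{lem:efficient}
For every $j$, we always have $\sum_{x\in L_j}\max\{0,\,d_j-\mathrm{gain}(x)\}\le K$, where the sum ranges over the entries of $L_j$.
\end{lemma}
\begin{proof}
The sum is zero when level $j$ is settled, and in particular just before each disturbance. The change of $d_j$ caused by a disturbance contributes at most $K-1$, because $|L_j|\le M$. If the disturbance removes an element from $X_{j-1}$, no gain in $L_j$ decreases. If it adds an element $e$, no gain in $L_j$ increases, and the total gain $f(L_j\mid X_{j-1})$ decreases by at most $f(e\mid X_{j-1})\le1$. So the sum is at most $K$ after a disturbance.

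Moves at level $j$ do not increase the sum. An appended entry has gain above $d_j$ and leaves the other gains in $L_j$ unchanged. Removing an entry can only increase the other gains.
\end{proof}

We can now prove the guarantee on the prefixes of $P$. This is where the choice of $\Delta_j$ matters.

\begin{lemma}\label{lem:prefix}
We always have $|P|\ge k$ and, for every $0\le r\le k$,
\[
\frac rk\,h(A\cup P[r])\le f(P[r]\mid A)+4\delta k.
\]
\end{lemma}
\begin{proof}
Fix a state and define the \emph{slack} $\sigma_j=\rho^js_0^2/s_j$. Then $\sigma_0=s_0$ and $s_{j-1}\Delta_j=\sigma_{j-1}/8$. We first show by induction that, for $0\le j\le m$,
\begin{equation}\label{eq:slack}
2s_0+\sum_{i=1}^j|L_i|\,d_i\ \ge\ s_j\theta_j+\sigma_j.
\end{equation}
For $j=0$ this is an equality. For $j\ge1$, let $\phi=|L_j|/s_{j-1}$, which lies in $[0,\frac32]$. Then
\begin{align*}
s_{j-1}\theta_{j-1}+\sigma_{j-1}+|L_j|\,d_j-s_j\theta_j
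&=\sigma_{j-1}+s_j(\theta_{j-1}-\theta_j)-2|L_j|\Delta_j\\
&=\sigma_{j-1}\cdot\frac{9-2\phi-\phi^2}8\\
&\ge\sigma_{j-1}\cdot\frac9{8(1+\phi)}=\sigma_j.
\end{align*}
The inequality holds because $(1+\phi)(9-2\phi-\phi^2)=9+\phi(7-3\phi-\phi^2)\ge9$ on $[0,\frac32]$. This proves \eqref{eq:slack}.

The value that a prefix of $P$ adds to $A$ is the sum of its gains. By Lemma~\ref{lem:efficient}, this is at least the sum of the deletion thresholds of its entries, minus $mK$.

Suppose that $|P|<k$. Then $s_m\le2k$, so $\sigma_m\ge\rho^m\delta^2k/2>4k$. Lemma~\ref{lem:saturated} and $h\ge0$ give $s_m\theta_m\ge-2mK$. Moreover, $f(P\mid A)\le k$. Applying \eqref{eq:slack} with $j=m$ yields $4k<2s_0+k+3mK\le4k$, a contradiction.

Finally, let $P[r]$ consist of $L_1,\dots,L_{j-1}$ and a prefix $L'$ of $L_j$. We have $2\Delta_j|L'|\le3s_{j-1}\Delta_j\le\sigma_{j-1}$. Therefore
\begin{align*}
f(P[r]\mid A)+2s_0+mK
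&\ge s_{j-1}\theta_{j-1}+\sigma_{j-1}+|L'|(\theta_{j-1}-2\Delta_j)\tag{by \eqref{eq:slack}}\\
&\ge(s_0+r)\,\theta_{j-1}\\
&\ge\frac{s_0+r}k\bigl(h(A\cup P[r])-mK\bigr)\tag{by Lemma~\ref{lem:saturated}}\\
&\ge\frac rk\,h(A\cup P[r])-2mK.\tag{since $s_0+r\le2k$}
\end{align*}
The third inequality also uses $X_{j-1}\subseteq A\cup P[r]$. To conclude, note that $2s_0+3mK\le4\delta k$.
\end{proof}

It remains to count the moves.

\begin{lemma}\label{lem:moves}
\ladder terminates after at most $50^{m^2}(N+k)$ moves.
\end{lemma}
\begin{proof}
Fix a finite initial segment of the execution, and let $N_j$ be the number of its moves at levels $0,\dots,j$. Thus $N_0\le N$. For $j\ge1$, let $c_j=(a_j+d_j)/2$ and consider the potential
\[
\Phi_j=f(L_j\mid X_{j-1})-c_j|L_j|.
\]
Since $|\theta_{l-1}-\theta_l|\le\Delta_l$ for every $l$, we have $1+|c_j|\le2+\frac32\sum_l\Delta_l\le2\rho^m$. Hence $|\Phi_j|\le2\rho^mM\le Ks_0$ at all times.

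An append at level $j$ increases $\Phi_j$ by at least $a_j-c_j=\Delta_j/2$. A deletion decreases $f(L_j\mid X_{j-1})$ by at most the gain of the deleted entry, so it increases $\Phi_j$ by at least $c_j-d_j=\Delta_j/2$. A trim decreases $\Phi_j$ by at most $1+|c_j|\le K$. A disturbance decreases $f(L_j\mid X_{j-1})$ by at most $1$ and changes $c_j|L_j|$ by at most $K-1$, so it also decreases $\Phi_j$ by at most $K$.

There are $N_{j-1}$ disturbances, and each causes at most one trim. As $\Delta_j\ge9^{-m}$, the number of appends and deletions at level $j$ is at most
\[
2\cdot9^m\,(2Ks_0+2KN_{j-1})=4\cdot45^m\,(N_{j-1}+s_0).
\]
It follows that
\[
N_j+s_0\le(2+4\cdot45^m)(N_{j-1}+s_0)\le50^m(N_{j-1}+s_0),
\]
where we used $m\ge18$. Iterating over $j=1,\dots,m$ bounds the length of every initial segment by $50^{m^2}(N+s_0)$.
\end{proof}

\section{\walk}

In this section we use \ladder to obtain the online algorithm. Given $\e\in(0,\frac12)$, let $\eta=\e/24$ and $\delta=\eta^2$. Define $m$ from $\delta$ as in Section~\ref{sec:ladder}, and set
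\[
D=\bigl\lceil4\cdot50^{m^2}/\eta\bigr\rceil,\qquad q=\lceil\eta k\rceil,\qquad \kappa=k-3q.
\]
If $k\le D$, \walk outputs the greedy list on $V_t$ with budget $k$ after each insertion. Otherwise, it divides the stream into blocks of $q$ insertions. At the end of each block, it calls \trans to compute a path from its current solution to the new greedy solution. During the next block it follows this path, $D$ steps per insertion, and also keeps all the elements of that block.

\begin{algorithm}[t]
\caption{$\trans(U',U)$}
\begin{algorithmic}[1]
\STATE \textbf{Input:} Ground sets $U'\subseteq U$ such that $R=U\setminus U'$ has $q$ elements
\STATE Let $G'$ and $G$ be the greedy lists on $U'$ and $U$ with budget $\kappa$, and let $H\gets R\cup G[q]$
\STATE \textbf{emit} $G'\cup R\cup G[i]$ for $i=0,\dots,q$\label{line:start}
\STATE If $f(G)>0$, rescale $f$ for this call so that $f(G)=q$
\STATE Run \ladder on $U$ with precision $\delta$ and bases
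\[H\cup G'[\kappa],\ H\cup G'[\kappa-1],\ \dots,\ H\cup G'[0],\ H\cup G[1],\ \dots,\ H\cup G[\kappa]\]
\STATE After each move, \textbf{emit} $A\cup P[\kappa-r]$, where the current base $A$ is $H\cup G'[r]$ or $H\cup G[r]$\label{line:emit}
\STATE \textbf{emit} $G$\label{line:end}
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{\walk (for $k>D$)}
\begin{algorithmic}[1]
\STATE \textbf{Input:} Precision parameter $\e$
\STATE \textbf{Environment:} Stream $V$, function $f$, cardinality $k$
\STATE $S_t\gets V_t$ for $t\le q$
\FOR{$\ell=1,2,\dots$}
\STATE Let $Y_0,\dots,Y_T$ be the sets emitted by $\trans(V_{(\ell-1)q},V_{\ell q})$, where $V_0=\emptyset$
\FOR{$i=1,\dots,q$, upon insertion $t=\ell q+i$}
\STATE $S_t\gets Y_{\min\{iD,\,T\}}\cup(V_t\setminus V_{\ell q})$
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every $\e\in(0,\frac12)$, \walk is a deterministic $(2+\e)$-approximation and is $(1/\e)^{O(\log 1/\e)}$-consistent. Its running time is polynomial in $n$ and $k$, uniformly in $\e$.
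\end{theorem}
\begin{proof}
Since $m=O(\log 1/\e)$, we have $D=(1/\e)^{O(\log 1/\e)}$. If $k\le D$, the algorithm is trivially $D$-consistent, and it is a $2$-approximation by \eqref{eq:greedy} and Lemma~\ref{lem:residual}.

Assume from now on that $k>D$. Then $\delta k\ge\rho^{-m}50^{m^2}\ge3m5^m$, as Section~\ref{sec:ladder} requires. Also $\eta k\ge3$, so $q\le\frac43\eta k$ and $\kappa\ge(1-4\eta)k\ge q$.

Consider one call to \trans, with residuals taken with respect to $U$. Consecutive bases differ in at most one element. Every base $A$ contains $G[q]$, so \eqref{eq:greedy} gives $f(e\mid A)\le f(G)/q\le1$ for all $e\in U$ after rescaling. Thus \eqref{eq:unit} holds, and the results of Section~\ref{sec:ladder} apply.

\begin{claim}\label{cl:path}
The emitted sets satisfy $Y_0=G'\cup R$, $Y_T=G$ and $T\le qD$. Each has at most $\kappa+2q$ elements, and $|Y_{i+1}\setminus Y_i|\le1$ for all $i<T$.
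\end{claim}
\begin{proof}
The endpoints and the size bound follow from the pseudocode and $|H|\le2q$. By Lemma~\ref{lem:moves},
\[
T\le q+50^{m^2}(2\kappa+k)+1\le4\cdot50^{m^2}k\le qD.
\]
Each step in line~\ref{line:start} adds at most one element. The last set in that line is $H\cup G'$, which equals $A\cup P[\kappa-r]$ in the initial state of \ladder, where $r=\kappa$. A move at a level $j\ge1$ inserts or removes one entry of $P$, so it brings at most one new entry into $P[\kappa-r]$. A change of base adds at most one element to one of $A$ and $P[\kappa-r]$, and adds nothing to the other. Finally, line~\ref{line:end} only removes elements from $H\cup G$.
\end{proof}

\begin{claim}\label{cl:safe}
Every emitted set $Y$ satisfies $\frac\kappa k\,h(Y)\le f(Y)+4\eta f(G)$.
\end{claim}
\begin{proof}
If $f(G)=0$, then $f$ vanishes on all subsets of $U$ and there is nothing to prove. Otherwise, the inequality is invariant under scaling, so we may assume that $f(G)=q$.

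Let $A\subseteq U$ be any set that contains $G[r]$ or $R\cup G'[r]$. Then $r f(e\mid A)\le f(A)$ for all $e\in U$. This follows from \eqref{eq:greedy}, noting in the second case that the elements of $R$ have marginal value zero. By Lemma~\ref{lem:residual}(i),
\begin{equation}\label{eq:base}
\frac rk\,h(A)\le f(A).
\end{equation}
Taking $r=\kappa$ proves the claim for the sets in lines~\ref{line:start} and~\ref{line:end}. For a set $Y=A\cup P[\kappa-r]$ in line~\ref{line:emit}, we have
\begin{align*}
\frac\kappa k\,h(Y)&\le\frac rk\,h(A)+\frac{\kappa-r}k\,h(Y)\tag{since $A\subseteq Y$}\\
&\le f(A)+f(P[\kappa-r]\mid A)+4\delta k\tag{by \eqref{eq:base} and Lemma~\ref{lem:prefix}}\\
&=f(Y)+4\eta^2k.
\end{align*}
The claim follows because $\eta k\le q=f(G)$.
\end{proof}

We first check feasibility and consistency. By Claim~\ref{cl:path}, $|S_t|\le\kappa+3q=k$, and each path is completed within its block. Hence $S_{\ell q}$ is the union of the greedy list on $V_{(\ell-1)q}$ and $V_{\ell q}\setminus V_{(\ell-1)q}$, which is the first set of the next path. Each insertion therefore adds at most $D$ elements along the path, plus the new element. So the algorithm is $(D+1)$-consistent.

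Next we bound the approximation factor. For $t\le q$ the solution is optimal. For $t>q$, write $S_t=Y\cup(V_t\setminus V_{\ell q})$, where $Y$ is the current set on the path. Lemma~\ref{lem:residual}(iii) with $U=V_{\ell q}$ gives $f(\OPT_t)\le f(S_t)+h(Y)$. By Claim~\ref{cl:safe}, together with $f(Y)\le f(S_t)$ and $f(G)\le f(\OPT_t)$,
\[
(1-4\eta)f(\OPT_t)\le f(S_t)+\frac\kappa k\,h(Y)\le2f(S_t)+4\eta f(\OPT_t).
\]
Thus $f(\OPT_t)\le2f(S_t)/(1-\e/3)\le(2+\e)f(S_t)$.

Finally, since $k>D$, each path has at most $qD\le k^2$ steps, and $P$ has at most $M\le k^2$ entries. A move of \ladder is found by computing the gains of all entries and the marginal value of every element at each of the $m\le k$ levels. The initialization consists of at most $M$ appends. The running time is therefore polynomial in $n$ and $k$.
\end{proof}

\section{Conclusion}

We have shown that $2$ is the approximation threshold of consistent deterministic algorithms for monotone submodular maximization. It can be approached in polynomial time, but it cannot be reached with any fixed number of changes per insertion.

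The main remaining question is the rate of convergence. The consistency needed for a $(2+\e)$-approximation lies between $\Omega(\e^{-1/5})$ and $(1/\e)^{O(\log 1/\e)}$, and we do not know whether it is polynomial in $1/\e$. The constants in our analysis are also far too large for practical use. In particular, our results do not improve the factor $3.147+O(1/k)$ for $1$-consistent algorithms, and the best factor for small $C$ remains open.

\begin{thebibliography}{99}

\bibitem[Aggarwal(2026)]{Agg26}
V.~Aggarwal.
Optimal polynomial-query approximation for consistent submodular maximization with short lookahead.
arXiv:2611.11124, 2026.

\bibitem[Badanidiyuru et~al.(2014)]{BMKK14}
A.~Badanidiyuru, B.~Mirzasoleiman, A.~Karbasi, and A.~Krause.
Streaming submodular maximization: massive data summarization on the fly.
In \emph{KDD}, 2014.

\bibitem[Balkanski et~al.(2026)]{BDFLNSZ26}
E.~Balkanski, P.~D\"utting, F.~Fusco, S.~Lattanzi, A.~Norouzi-Fard, O.~Svensson, and M.~Zadimoghaddam.
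Consistent submodular maximization with full foresight.
arXiv:2611.06223, 2026.

\bibitem[Chakrabarti and Kale(2015)]{CK15}
A.~Chakrabarti and S.~Kale.
Submodular maximization meets streaming: matchings, matroids, and more.
\emph{Mathematical Programming}, 154:225--247, 2015.

\bibitem[D\"utting et~al.(2024)]{DFLNZ24}
P.~D\"utting, F.~Fusco, S.~Lattanzi, A.~Norouzi-Fard, and M.~Zadimoghaddam.
Consistent submodular maximization.
In \emph{ICML}, 2024. arXiv:2405.19977.

\bibitem[D\"utting et~al.(2025)]{DFLNSZ25}
P.~D\"utting, F.~Fusco, S.~Lattanzi, A.~Norouzi-Fard, O.~Svensson, and M.~Zadimoghaddam.
The cost of consistency: submodular maximization with constant recourse.
In \emph{STOC}, 2025. arXiv:2412.02492.

\bibitem[D\"utting et~al.(2026)]{DFLNSZ26}
P.~D\"utting, F.~Fusco, S.~Lattanzi, A.~Norouzi-Fard, O.~Svensson, and M.~Zadimoghaddam.
A general framework for dynamic consistent submodular maximization.
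In \emph{ICML}, 2026. arXiv:2606.04946.

\bibitem[Fu et~al.(2026)]{FZT26}
S.~Fu, Q.~Zhang, and D.~Tao.
A sharp barrier of consistent submodular maximization: any improvement over $2-\sqrt2$ entails exponential queries or linear recourse.
arXiv:2609.09986, 2026.

\bibitem[Lattanzi et~al.(2020)]{LMNTZ20}
S.~Lattanzi, S.~Mitrovi\'c, A.~Norouzi-Fard, J.~Tarnawski, and M.~Zadimoghaddam.
Fully dynamic algorithm for constrained submodular optimization.
In \emph{NeurIPS}, 2020.

\bibitem[Nemhauser et~al.(1978)]{NWF78}
G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher.
An analysis of approximations for maximizing submodular set functions---I.
\emph{Mathematical Programming}, 14:265--294, 1978.

\bibitem[Ohsaka and Matsuoka(2022)]{OM22}
N.~Ohsaka and T.~Matsuoka.
Reconfiguration problems on submodular functions.
In \emph{WSDM}, 2022.

\end{thebibliography}
\end{document}
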